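\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lk}{lk}
\newcommand{\DMR}{\mathcal{DMR}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title{The dual complex of a semi-log canonical variety}
\author{Claude}
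\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a semi-log canonical pair we attach a compact polyhedron, the closure of the log canonical places of its normalization in a space of semivaluations. Let $(X,\Delta)$ be a log canonical pair of any dimension, with $\Delta$ reduced and $X$ of klt type. We prove that its dual complex is PL homeomorphic to the polyhedron attached to $\Delta$. In particular, the dual complex of a $\Q$-Gorenstein smoothing depends only on the semi-log canonical special fiber. This extends a theorem of Brown on threefolds with a Cartier boundary whose normalization is dlt.
\end{abstract}
\maketitle

\section{Introduction}

The way in which the components of a simple normal crossings divisor meet is recorded by its dual complex. De Fernex, Koll\'ar and Xu \cite{dFKX} extended this invariant to log canonical (lc) pairs $(X,\Theta)$. They showed that the dual complex of the reduced boundary of a dlt modification is independent of the modification up to PL homeomorphism. We denote it by $\DMR(X,\Theta)$.

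Degenerations are the main source of such pairs. If $X$ is a family over a curve with smooth general fiber and $(X,X_0)$ is lc, then the special fiber $X_0$ is semi-log canonical (slc). The limits of smooth varieties in KSBA moduli spaces arise in this way. When the family is projective and $K_X$ is relatively semiample, $\DMR(X,X_0)$ is the essential skeleton of the generic fiber \cite{NX}; for its topology in the Calabi--Yau case see \cite{KX}. The definition uses a modification of the total space, and one slc variety can have many unrelated smoothings. It is therefore natural to ask whether the dual complex can be read off from $X_0$ alone.

For normal crossings divisors the answer is positive \cite{Thuillier,ACP}. The furthest result beyond this case that we know of is due to Brown \cite[Theorem 1.1]{Brown}. He considers an lc threefold pair $(X,\Delta)$ such that $\Delta$ is reduced, Cartier and contains every lc center, and he assumes that the normalization of $\Delta$ with its conductor is dlt. He proves that $\DMR(X,\Delta)$ is obtained by gluing the flag complex of the strata of the normalization. Without the dlt assumption flags of strata are not enough. A surface with a single cusp has only two strata, while its smoothings have a $2$-sphere as dual complex.

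We answer the question in every dimension and with no dlt assumption. Let $(X,\Delta+\Gamma)$ be an lc pair with $\Delta$ reduced, and let $(D,B)$ be the normalization of $\Delta$ with its different. The valuations of log discrepancy zero on $(D,B)$ form a cone complex. Let $\cC(\Delta,B)$ be its closure in the space of semivaluations of $\Delta$. This is a compact polyhedron which depends only on $\Delta$ and $B$ (Definition \ref{def:C}). We say that $(X,\Gamma)$ is of \emph{klt type} if $(X,\Gamma+\Gamma')$ is klt for some effective $\Gamma'$.

\begin{theorem}\label{main}
Let $(X,\Delta+\Gamma)$ be a quasi-projective complex lc pair of any dimension, where $\Delta$ is reduced and $\Gamma$ is an effective $\Q$-divisor. If $(X,\Gamma)$ is of klt type, then $\DMR(X,\Delta+\Gamma)$ and $\cC(\Delta,B)$ are PL homeomorphic.
\end{theorem}

If $\Delta$ is $\Q$-Cartier and contains every lc center, then $(X,\Gamma)$ is klt. In Brown's setting $\cC(\Delta,B)$ is his complex (Proposition \ref{dltcase}). So Theorem \ref{main} contains his theorem, and it also allows a fractional boundary and a divisor $\Delta$ which is not $\Q$-Cartier. The remaining hypothesis cannot be dropped. It cannot even be replaced by just one of the conditions that $\Delta$ is Cartier and that $\Delta$ contains every lc center (Example \ref{sharp}).

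\begin{corollary}\label{degen}
Let $X$ be flat over a smooth pointed curve. Suppose that $(X,X_0+\Gamma)$ is lc, and klt away from $X_0$. Then the PL homeomorphism type of $\DMR(X,X_0+\Gamma)$ depends only on the slc pair $(X_0,\Gamma|_{X_0})$.
\end{corollary}

For the proof we compactify the cone over $\DMR(X,\Delta+\Gamma)$ by adding semivaluations. The part at infinity is $\cC(\Delta,B)$, and we show that it has a collar. This is a local question. We reduce it to the statement that the open star of a suitable plt boundary component is an open cone (Theorem \ref{star}).

Section \ref{sec:slc} collects what we need from the minimal model program. In Section \ref{sec:dual} we define $\cC(\Delta,B)$ and give the topological background. Section \ref{sec:convex} constructs birational models from convex functions, and Section \ref{sec:stars} uses them to study stars. Theorem \ref{main} is proved in Section \ref{sec:main}. The last section contains applications and examples.

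\section{Semi-log canonical varieties}\label{sec:slc}

We use the terminology of \cite{KM,Kollar}. Varieties are quasi-projective over $\mathbb C$, divisors have rational coefficients, and $\sim_V$ denotes $\Q$-linear equivalence over $V$. A \emph{contraction} is a projective surjective morphism of normal varieties with connected fibers.

Let $(Y,\Theta)$ be an lc pair with $\Theta\ge0$. An \emph{lc place} is a prime divisor over $Y$ of log discrepancy zero, and its image is an \emph{lc center}. A \emph{dlt modification} is a projective crepant birational morphism from a $\Q$-factorial dlt pair whose exceptional divisors are lc places. The \emph{strata} of a dlt pair are the variety itself and its lc centers. A \emph{boundary component} is a component of $\lfloor\Theta\rfloor$, and a \emph{boundary divisor} is a rational combination of boundary components.

For an lc pair $(X,\Delta+\Gamma)$ with $\Delta$ reduced, adjunction gives an lc pair $(D,B)$ on the normalization of $\Delta$. If $\Delta$ is $S_2$, it inherits the structure of an slc pair. It is then the quotient of $D$ by the relation generated by an involution $\iota$ of the normalized conductor, and $\iota$ preserves the different \cite[Chapter 5]{Kollar}. The proof of Theorem \ref{main} does not use the $S_2$ condition.

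\begin{definition}
An lc pair $(Y,\Theta)$ is \emph{admissible} if $Y$ is $\Q$-factorial and $\lfloor\Theta\rfloor$ contains every lc center. A boundary component $G$ of an admissible pair is \emph{pure} if every lc center other than $G$ lies in another boundary component.
\end{definition}

If $G$ is pure, lowering the coefficients of the other boundary components gives a plt pair, so $G$ is normal. We will use the following results.

\begin{itemize}
\item[(M1)] Let $Y$ be $\Q$-factorial and of Fano type over $V$, and let $A$ be a divisor which is $\Q$-linearly equivalent over $V$ to an effective one. Then there is an $A$-MMP over $V$ ending with $A$ semiample. It is an isomorphism outside the relative stable base locus of $A$. Moreover, any finite set of exceptional divisors of log discrepancy at most $1$ over a klt pair is the set of exceptional divisors of a projective $\Q$-factorial modification \cite[\S\S1.3--1.4]{BCHM}.
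\item[(M2)] If $Y\to V$ is a contraction, $\Theta'\ge0$, and $-(K_Y+\Theta')$ is ample over $V$, then the non-klt locus of $(Y,\Theta')$ has connected fibers over $V$ \cite[17.4]{FA}.
\item[(M3)] An intersection of lc centers is a union of lc centers \cite[\S4.4]{Kollar}. If $Y$ is $\Q$-factorial, at most $\dim Y$ boundary components pass through a point \cite[18.22]{FA}. If two boundary components contain a subvariety of codimension two, then no other component of $\Theta$ contains it, and the pair is toroidal at its generic point \cite[Theorem 4.15]{KM}.
\item[(M4)] Let $(Y,\Theta)$ be dlt and $f\colon Y\to V$ a contraction with $K_Y+\Theta\sim_V0$. If $W_1,W_2$ are lc centers with $f(W_2)\subset f(W_1)$, then $W_1$ contains an lc center with image $f(W_2)$. This follows from \cite[Theorem 4.40]{Kollar}.
\end{itemize}

Recall also that if $A\geq0$ and $-A$ is nef on the fibers of a contraction, then $\Supp A$ is a union of fibers.

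\section{Dual Complexes}\label{sec:dual}

Let $(Y',\Theta')$ be a dlt modification of an lc pair $(Y,\Theta)$. Let $W$ be a stratum, and let $z_1,\dots,z_k$ be local equations of the boundary components containing it. For $x\in[0,\infty]^k$, expand functions at the generic point of $W$ and put
\[
v_x\Big(\sum c_az^a\Big)=\min\{\langle a,x\rangle : c_a\neq0\}.
\]
These cubes glue to a compact complex $\overline\Sigma$. Its points with finite coordinates form the cone complex $\Sk(Y,\Theta)$, or $\Sk(Y)$ for short. It consists of the quasi-monomial valuations of log discrepancy zero with a center on $Y$, including the trivial one. Together with its rational PL structure it is independent of $Y'$ \cite{dFKX,JM}. Its rational rays are the lc places, and its space of rays is $\DMR(Y,\Theta)$.

We write $v(A)$ and $v(\fa)$ for the value of $v$ on a $\Q$-Cartier divisor and on an ideal sheaf. For a function $\alpha$ on $\Sk(Y)$ and an lc place $G$ we put $\alpha(G)=\alpha(\ord_G)$. A rational PL function which is linear on each cone has the form $v\mapsto v(A)$ for a unique boundary divisor $A$ on $Y'$. We can choose $Y'$ so that finitely many given lc places are divisors on it and finitely many given rational PL functions are linear on its cones. To do so, blow up strata of a log resolution and run an MMP over $Y$, which is an isomorphism at the generic points of the lc centers (see the proof of \cite[Lemma 11]{KX}).

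Let $G$ be a normal boundary component of $Y$, with different $\Theta_G$, and let $x_0$ be the coordinate of its strict transform. Adjunction on $Y'$ gives
\begin{equation}\label{adj}
\{v\in\Sk(Y):x_0>0\}=\R_{>0}\times\Sk(G,\Theta_G).
\end{equation}
The point $v=(x_0,w)$ has the same center as $w$, and $v(\Psi)=w(\Psi|_G)$ for each $\Q$-Cartier boundary divisor $\Psi$ not containing $G$. We write $w(\Psi)$ for this number.

For a possibly reducible variety $V$, let $V^\beth$ be the space of semivaluations \cite{Thuillier}. A point consists of an irreducible closed subvariety $Z$, its \emph{support}, and a real valuation of $\mathbb C(Z)/\mathbb C$ having a center on $Z$. The topology is the weakest one making the functions $v\mapsto v(\fa)\in[0,\infty]$ continuous. It is Hausdorff. A projective morphism $Y\to V$ induces a continuous map $\overline\Sigma\to V^\beth$, whose image $\overline{\Sk}_V(Y,\Theta)$ is the closure of the image of $\Sk(Y,\Theta)$. The support of $v_x$ on $V$ is the image of the stratum cut out by the $z_i$ with $x_i=\infty$. Its center is the image of the stratum cut out by those with $x_i>0$.

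\begin{lemma}\label{finite}
Finitely many ideals $\fa_1,\dots,\fa_m\subset\cO_V$ separate the points of $\overline{\Sk}_V(Y,\Theta)$. The functions $e^{-v(\fa_j)}$ embed it as a compact semialgebraic subset of $[0,1]^m$, and the semialgebraic structure does not depend on the ideals.
\end{lemma}

\begin{proof}
The ideals of the images of the strata determine the support. Fix such an image $Z$ and a stratum $W$ dominating it. If $(W_1,D_1)\to(W_0,D_0)$ is a projective birational morphism of reduced snc pairs and $D_1$ contains the preimage of $D_0$, then the monomial valuations of $(W_0,D_0)$ have log discrepancy zero on $(W_1,D_1)$, so they are monomial there too. By weak toroidalization \cite[Theorem 1.1]{ADK}, projective birational modifications turn $W\to Z$ into a toroidal morphism $W_1\to Z_1$ of snc pairs, where the boundary of $W_1$ contains the preimage of any prescribed proper closed subset of a log resolution of $W$. Hence the monomial valuations of $W$ restrict to monomial valuations of $Z_1$. Passing to a higher model, we can use the same snc pair on $Z_1$ for all $W$. Its monomial valuations are separated by the ideals $\mathcal J$ of its strata. Since $Z_1$ is a blowup of $Z$, each $v(\mathcal J)$ is a difference of values of ideals on $Z$. This proves the first claim.

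For any ideal $\fa$, the function $e^{-v_x(\fa)}$ is on each cube either zero or a maximum of finitely many monomials in the $e^{-x_i}$. The other claims follow.
\end{proof}

\begin{definition}\label{def:C}
Let $\Delta$ be a variety with normalization $D$, and let $(D,B)$ be lc. We put $\cC(\Delta,B)=\overline{\Sk}_\Delta(D,B)$, taking the union over the components of $D$.
\end{definition}

We have to use both the coordinates $v(\fa)$ and the coordinates $e^{-v(\fa)}$. So from now on all real sets, functions and homeomorphisms $\cong$ are taken to be definable in the real exponential field, which is o-minimal \cite{Wilkie}. A \emph{marked} set is a set with finitely many closed subsets, the marks, which homeomorphisms are required to match. We use three theorems of o-minimal geometry.

\begin{itemize}
\item[(T1)] A compact marked set with a continuous real function has a triangulation in which the marks are subcomplexes and the function is affine on simplices \cite[Theorem 4.5]{Coste}.
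\item[(T2)] A continuous map from a marked set is a trivial marked fibration over each piece of some finite partition of the target \cite[Theorem 5.22]{Coste}.
\item[(T3)] Compact polyhedra, marked by subpolyhedra, which are definably homeomorphic are PL homeomorphic as marked polyhedra (\cite{ShiotaBook}; see \cite[Theorem 2.1]{Shiota}).
\end{itemize}

In particular $\cC(\Delta,B)$ has a well defined PL homeomorphism type.

The \emph{cone} and the \emph{open cone} on a compact marked set $K$ are obtained from $K\times[0,1]$ and $K\times[0,\infty)$ by collapsing $K\times0$ to a vertex. They are marked by the cones on the marks, and the cone on the empty set is a point. A closed subset $M_0$ of a marked set $M$ is \emph{locally collared} at $p$ if a neighborhood of $p$ in $(M,M_0)$ has the form $(O\times[0,1),O\times0)$, with the marks being products. It is \emph{collared} if we can take $O=M_0$. If $M$ is the cone on $M_0$, then the open cone on $M$ is the product of the open cone on $M_0$ with $[0,\infty)$. This is how we will produce local collars.

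\begin{lemma}\label{unique}
Let $h,h'\ge0$ be continuous functions with the same zero set on a compact marked set $M$. For small $\eps>0$ there is a marked homeomorphism of $M$ which preserves the zero set and takes $\{h<\eps\}$ and $\{h=\eps\}$ to $\{h'<\eps\}$ and $\{h'=\eps\}$.
\end{lemma}

\begin{proof}
Add the zero set to the marks. By (T1) and (T3) we may assume that both functions are affine on the simplices of one triangulation. If $\eps$ is smaller than their positive values at the vertices, then cutting along $h=\eps$ and along $h'=\eps$ gives isomorphic cell complexes.
\end{proof}

Thus the \emph{link} of a point can be computed as a small level set of any nonnegative continuous function vanishing only at that point.

\begin{lemma}\label{collar}
Let $M$ be a compact marked set, and let $M_0$ be locally collared at each of its points. Then $M_0$ is collared. If moreover $M\setminus M_0$ is a marked open cone, then $M$ is the marked cone on $M_0$.
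\end{lemma}

\begin{proof}
For the first claim we follow Connelly \cite{Connelly}. Attach $M_0\times[-1,0]$ to $M$. Choose finitely many local collars and a subordinate partition of unity $\lambda_i$ on $M_0$, and put $s_i=\lambda_1+\dots+\lambda_i$. On each line of the $i$-th local collar, stretch $[-s_{i-1},\frac12]$ linearly onto $[-s_i,\frac12]$. The composition is a marked homeomorphism from $M$ to the enlarged set, taking $M_0$ to $M_0\times\{-1\}$.

For the second claim, apply Lemma \ref{unique} to the one point compactification of $M\setminus M_0$, using the collar coordinate and $1/(1+\text{radial coordinate})$. It shows that the complement of a thin open collar is the cone on its frontier. This pair is homeomorphic to $(M,M_0)$.
\end{proof}

\begin{lemma}\label{families}
Let $\ell_1,\dots,\ell_k$ be functions on $\Sk(Y)$ which are linear, with rational coefficients, on each cone. For $c\in\R^k$, cut each open cone into cells according to the signs of the $\ell_i-c_i$. These decompositions form a trivial family over any set of parameters on which the list of nonempty cells is constant. There is a finite partition of $\R^k$ into relatively open rational polyhedra with this property.
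\end{lemma}

\begin{proof}
Compactify each cone to a simplex by adding a homogenizing coordinate. The cells at infinity do not depend on $c$. Where the list of cells is constant, so is the face poset, and the vertices vary continuously. Hence the barycentric subdivisions give a trivialization. The last claim follows by eliminating variables from linear inequalities.
\end{proof}

\begin{lemma}\label{criterion}
Let $S_\infty\subset S\subset[0,1]^m$ be compact sets. For $\xi\in S_\infty$ and a set $I$ of coordinates which are nonzero at $\xi$, let $T\subset S$ be the slice where these coordinates have the same values as at $\xi$, and let $\Lambda$ be the link of $\xi$ in $T$. If $\Lambda\setminus S_\infty$ is an open cone for all $\xi$ and $I$, then $S_\infty$ is collared in $S$.
\end{lemma}

\begin{proof}
Triangulate $(S,S_\infty)$. By Lemma \ref{collar} it suffices to show that $\lk(\sigma,S)$ is the cone on $\lk(\sigma,S_\infty)$ for each simplex $\sigma\subset S_\infty$. We use descending induction on $k=\dim\sigma$. Links in $\lk(\sigma,S)$ are links of larger simplices, so $\lk(\sigma,S_\infty)$ is locally collared in $\lk(\sigma,S)$. By Lemma \ref{collar} again, it remains to identify this pair with one of the pairs $(\Lambda,\Lambda\cap S_\infty)$.

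Choose a projection $p$ to $k$ coordinates with $\dim p(\sigma)=k$. By (T2) there is a closed $k$-cube $O$ in the image of the open simplex, missing the coordinate hyperplanes, such that $p^{-1}(O)\cong O\times T$ compatibly with $S_\infty$ and $\sigma$. The open simplex contains a sheet $O\times\{\xi\}$. By (T3), the links of the $k$-simplices in a given closed $k$-dimensional subset of a compact marked set do not depend, up to marked homeomorphism, on the triangulation. Compare both the given triangulation of $S$ and a product triangulation of $p^{-1}(O)$ with a triangulation of $S$ compatible with all the sets named. We find that the link of $\sigma$ is the link of $\xi$ in $T$.
\end{proof}

\section{Convex Functions}\label{sec:convex}

The following condition is a variant of the positivity of the boundary used by Koll\'ar and Xu \cite{KX}.

\begin{definition}
Let $f\colon Y\to V$ be a contraction. An lc pair $(Y,\Theta)$ is \emph{positive over $V$} if $K_Y+\Theta\sim_V0$ and there is an effective $\Q$-Cartier boundary divisor $N$ which contains every lc center, is big over $V$, and has no lc center in its relative stable base locus.
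\end{definition}

For example, an admissible pair is positive over itself. In this section $(Y,\Theta)$ is positive over $V$, and base loci are taken over $V$. A \emph{model} is a $\Q$-factorial variety, projective and birational to $Y$ over $V$, each of whose prime divisors is a divisor on $Y$ or an lc place. It carries a crepant boundary, again written $\Theta$, and has the same cone complex $\Sk(Y)$.

Every model is of Fano type over $V$. Indeed, choose an effective $N'\sim_VN$ containing no lc center. For small $\eps$ the pair $(Y,\Theta-\eps N+\eps N')$ is klt and Calabi--Yau over $V$, and its crepant transform on the model has an effective and big boundary.

A function on $\Sk(Y)$ is \emph{convex} if it has the form $\alpha(w)=-w(\fm\cO_Y)/m$, where $m>0$ is an integer and $\fm$ is a nonzero coherent subsheaf of some $f_*\cO_Y(k\lfloor\Theta\rfloor)$. Convex functions are rational PL. They are closed under sums, maxima and positive rational multiples. For a nonzero ideal $\fa\subset\cO_V$ the function $-w(\fa)$ is convex. So is $w(A)$, when $A$ is a $\Q$-Cartier boundary divisor with no lc center in its stable base locus. This applies to $\nu(w)=w(N)$, which is positive on all rays, and to $\pm w(L)$ when $L\sim_V0$.

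Let $\alpha$ be convex and let $G_i$ be the boundary components of a model. Local sections $g$ of $\fm$ satisfy $\operatorname{div}(g)+m\sum\alpha(G_i)G_i\geq0$, so
\begin{equation}\label{convex}
\alpha(w)\le w(A),\qquad\text{where }A=\sum\alpha(G_i)G_i .
\end{equation}
Taking $\alpha=\nu$ shows that every model is admissible. If $\pm\alpha$ are both convex, then equality holds on every model.

Suppose that equality holds in \eqref{convex}, as it does on a dlt modification on whose cones $\alpha$ is linear. Then $\fm$ generates $\cO(mA)$ at the generic point of each lc center, so no lc center is in the stable base locus of $A$. The $A$-MMP is therefore an isomorphism at these generic points. In particular it does not change the function $w(A')$ defined by any boundary divisor $A'$.

\begin{lemma}\label{principal}
Let $\fa\subset\cO_V$ be a nonzero ideal. There is a birational contraction $V_1\to V$, an isomorphism away from the zeros of $\fa$, and a model $Y_1$ which is positive over $V_1$, with the following property. There is an effective $\Q$-Cartier divisor $L$ on $V_1$ whose pullback is a boundary divisor and satisfies $w(L)=w(\fa)$ on $\Sk(Y)$.
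\end{lemma}

\begin{proof}
On a suitable dlt modification, $w(\fa)=w(L')$ for an effective boundary divisor $L'$ lying over the zeros of $\fa$. Run the $(-L')$-MMP over $V$, and let $Y_1\to V_1$ be the contraction defined by $-L'$. Then $L'$ descends to $V_1$. As the MMP is an isomorphism at the generic points of the lc centers, $w(L')$ is unchanged and the transform of $N$ shows that $Y_1$ is positive over $V_1$.
\end{proof}

The next lemma is a form of the tie-breaking argument that produces Koll\'ar components \cite[Lemma 1]{Xu}. For the position of such valuations in the dual complex, see \cite{LiuXu,Liu}.

\begin{lemma}\label{special}
Let $\alpha$ and $\beta\geq0$ be convex, and suppose that $\{\alpha<0,\ \beta=0\}$ is nonempty. Then this set contains an lc place $G$ for which there is a convex function $\theta\ge0$ vanishing exactly on the ray of $G$. The divisor $G$ is pure on every model on which it appears.
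\end{lemma}

\begin{proof}
Let $\mathcal J$ be the ideal of a stratum of a dlt modification $f'\colon Y'\to V$. Choose a Cartier divisor $H$ such that $\cO(H)$ and $\mathcal J(H)$ are generated over $V$. As $N$ is big, $\mathfrak d=f'_*\cO(kN-H)$ is nonzero for some $k$. The sheaves $\mathfrak d\cdot f'_*\cO(H)$ and $\mathfrak d\cdot f'_*\mathcal J(H)$ define convex functions whose difference is $w(\mathcal J)$. Hence finitely many convex functions $\gamma_i$ separate the points of $\Sk(Y)$.

Triangulate $\{\nu=1\}$ rationally so that $\alpha$, $\beta$ and the $\gamma_i$ are affine on simplices. For small general rational $t_i>0$, the function $\alpha'=\alpha+\sum t_i\gamma_i$ attains its minimum $-c<0$ on the subcomplex $\{\beta=0\}$ at a unique vertex, and $\alpha$ is negative there. Let $G$ be the corresponding lc place. Then $\theta=\alpha'+c\nu+b\beta$ works for $b\gg0$, as one checks on vertices. Purity follows by applying \eqref{convex} to $\theta$.
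\end{proof}

\begin{lemma}\label{model}
Let $\alpha$ be convex, and let $G$ be an lc place with $\alpha(G)<0$ and center $P$ on $V$. Then $G$ appears on a model on which
\[
\{w(G)>0\}=\{\alpha(w)<0\text{ and the center of $w$ on $V$ lies in }P\}.
\]
\end{lemma}

\begin{proof}
Take a dlt modification containing $G$ on which $\alpha=w(A)$ and $\max(\alpha,0)=w(A_+)$, and write $A=A_+-A_-$. Run the $A_+$-MMP over $V$, and let $V_1$ be the target of the contraction defined by $A_+$. Then run the $A$-MMP over $V_1$. We obtain a model $g\colon Y_1\to V_1$ on which $A$ is semiample over $V_1$, and $A_+$ is the pullback of an effective divisor that is ample over $V$. The functions $w(A_\pm)$ have not changed. They are never both positive, so $A_+\cap A_-=\emptyset$ by (M3).

Since $-A_-$ is nef over $V_1$, we have $\Supp A_-=g^{-1}(Z_1)$ for a proper closed subset $Z_1\subset V_1$. Thus $\alpha(w)<0$ exactly when the center of $w$ on $V_1$ lies in $Z_1$. The set $Z_1$ misses a relatively ample divisor, so it is finite over $V$.

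Choose $m$ so that $A+mA_+$ is nef over $V$, and a klt boundary $\Theta_0$ with $-(K_{Y_1}+\Theta_0)$ ample over $V$. For $0<\delta\ll\eps\ll1$, the divisor
\[
\Theta'=(1-\delta)\Theta+\delta\Theta_0-\eps(A+mA_+)
\]
is effective, $-(K_{Y_1}+\Theta')$ is ample over $V$, and the non-klt locus is $\Supp A_-$. By (M2), $Z_1\to V$ is injective. Hence the preimage of $P$ in $Z_1$ is $g(G)$.

Finally run the $(-G)$-MMP over $V_1$. This is possible because $G$ is vertical over $V_1$, and it does not contract $G$. At the end $-G$ is nef over $V_1$, so $G$ is the whole preimage of $g(G)$.
\end{proof}

\section{Stars of Vertices}\label{sec:stars}

On a dlt pair, the set of rays with $v(G)>0$ is an open cone by \eqref{adj}. On a more singular pair this set can contain many vertices of the dual complex. We show that it is still an open cone if $G$ is pure.

\begin{theorem}\label{star}
Let $(Y,\Theta)$ be admissible, $G$ a pure component, and $R$ an effective divisor with support $\lfloor\Theta\rfloor-G$. Let $\Psi_1,\dots,\Psi_k$ be boundary divisors not containing $G$. For each $C>0$ there are homeomorphisms
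\begin{align*}
\{v\in\Sk(Y):v(G)=1,\ v(R)\le C\}&\cong\{w\in\Sk(G):w(R)\le C\},\\
\{v\in\Sk(Y):v(G)=1\}&\cong\Sk(G)
\end{align*}
which preserve the sign of the value on each $\Psi_j$. The first matches the level sets $v(R)=C$ and $w(R)=C$.
\end{theorem}

We prove this together with the following statement, by induction on $n=\dim Y$.

\begin{proposition}\label{level}
Let $(Y,\Theta)$ be admissible, and mark $\DMR(Y,\Theta)$ by the sets $\{v(G)=0\}$, where $G$ runs over the boundary components. Let $\Phi$ be a boundary divisor and put $\phi(v)=v(\Phi)$. If $\phi(v)=0$ and the center of $v$ lies in $\Supp\Phi$, then $\{\phi=0\}$ is locally collared in $\{\phi\geq0\}$ at $v$.
\end{proposition}

For $n=1$ the proposition is vacuous.

\begin{proof}[Proof of Theorem \ref{star}, given Proposition \ref{level} in the same dimension]
Write $\Psi_j=\Psi_+-\Psi_-$ with $\Psi_\pm\ge0$ having no common component. Take the normalized blowup of $\cO(-m\Psi_+)+\cO(-m\Psi_-)$ for divisible $m$. Its fibers have dimension at most one, so each exceptional divisor dominates a component of $\Psi_+\cap\Psi_-$. By (M3) it is an lc place whose center is not contained in $G$. Pass to a small $\Q$-factorialization and pull back all the divisors. The pullback of $G$ is its strict transform, and is still pure. So we may assume that the positive and negative parts of each $\Psi_j$ are disjoint. The marks then determine the signs.

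Realize the dual complex as $\{v(G)+v(R)=1\}$ and put $h=v(R)$. By purity $h$ vanishes only at $\ord_G$. So for small $C$ the first homeomorphism is given by \eqref{adj}.

For rational $c\in(0,1)$ we have $h-c=v(\Phi)$, where $\Phi=(1-c)R-cG$ has support $\lfloor\Theta\rfloor$. By Proposition \ref{level} for $\pm\Phi$ and Lemma \ref{collar}, the level set $h^{-1}(c)$ is collared on both sides. By Lemma \ref{unique}, $h^{-1}[c-\eps,c]$ and $h^{-1}[c,c+\eps]$ are marked products of $h^{-1}(c)$ with an interval. The values of $h$ at the vertices of the dual complex are rational, and between consecutive such values $h$ is a trivial marked fibration. So increasing $C$, or removing the bound, only attaches a marked collar to the cone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}, given both statements in dimension $n-1$]
On a dlt modification on whose cones $\max(\phi,0)$ is linear, the hypothesis and the conclusion depend only on the open cone containing $v$. So we may assume that $v$ is rational.

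\emph{Step 1: we make $v$ a pure exceptional divisor.} Consider the models over $V=Y$ on which the center of $v$ lies in the support of the pullback of $\Phi$. By (M3) there is one on which the number $r$ of boundary components containing this center is maximal. The old marks are intersections of new marks, so we may replace $Y$ by this model. Let $Z$ be the center of $v$, let $H_1,\dots,H_r$ be the boundary components containing it, and let $L_j$ be the others. Write
\[
\Phi=\sum c_iH_i+\sum d_jL_j,\qquad L=\sum L_j .
\]
Since $\sum c_iv(H_i)=0$ and some $c_i$ is nonzero, we have $r\geq2$, and we may assume that $c_1>0$. Apply Lemma \ref{principal} to the ideal of the union of the lc centers strictly inside $Z$, and replace $Y$ by a small $\Q$-factorialization of $V_1$. Nothing changes at the generic point of $Z$, and now every lc center strictly inside $Z$ lies in $L$.

Apply Lemma \ref{special} over the new $Y$ to
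\[
\alpha=-w(\mathcal I_Z),\qquad \beta=w(L)+\sum_i\Big|\frac{w(H_i)}{v(H_i)}-\frac{w(H_1)}{v(H_1)}\Big| .
\]
The set $\{\alpha<0,\beta=0\}$ contains $v$. We obtain an lc place $E$ with center $Z$ such that, after scaling $v$, we have $v(H_i)=\ord_E(H_i)=:a_i$ for all $i$. By (M1) there is a model $\pi\colon Y_1\to Y$ whose only exceptional divisor is $E$. Then $E$ is pure, $-E$ is ample over $Y$, and $E=\pi^{-1}(Z)$. The strict transforms $\tilde H_i=\pi^*H_i-a_iE$ satisfy
\[
v(\tilde H_i)=a_i\big(1-v(E)\big),\qquad v(E)>0 .
\]
If $v(E)<1$, the center of $v$ would lie in $r+1$ boundary components, one of which is $\tilde H_1\subset\Supp\pi^*\Phi$. This contradicts the choice of $r$. So $v$ vanishes on all boundary components other than $E$, and $v=\ord_E$ by purity.

\emph{Step 2: the link of $v$.} Let $E\to V$ be the Stein factorization of $E\to Z$. Its fibers have dimension at least $\operatorname{codim}Z-1\ge1$. Put $\bar H_i=\tilde H_i|_E$ and $\bar L_j=\pi^*L_j|_E$. By (M3) these are boundary divisors of $(E,\Theta_E)$, no two of which have a common component. By purity their union contains every lc center. We have $\bar L_j\sim_V0$, and the divisors $\bar H_i/a_i$ are ample and equivalent to one another over $V$. Thus $(E,\Theta_E)$ is positive over $V$. Since $\sum c_ia_i=0$, the function $\phi$ is given on $\Sk(E)$ by
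\[
\bar\Phi=\sum c_i\bar H_i+\sum d_j\bar L_j\sim_V0 .
\]
Let $M_0\subset M$ be the subsets $\{\phi=0\}\subset\{\phi\geq0\}$ of $\DMR(E,\Theta_E)$, marked by the sets $\{w(\bar L_j)=0\}$. By \eqref{adj}, a neighborhood of $v$ in $\DMR(Y,\Theta)$ is a neighborhood of the origin in $\Sk(E)$, and the marks defined by the $H_i$ miss it. So it suffices to show that $M$ is the marked cone on $M_0$. We check the two hypotheses of Lemma \ref{collar}.

\emph{Step 3: $M\setminus M_0$ is a marked open cone.} Apply Lemma \ref{special} on $E$ to $\alpha=-\phi$ and $\beta=\sum w(\bar L_j)$. Any component of $\bar H_1$ lies in $\{\alpha<0,\beta=0\}$. The center on $Y$ of the resulting lc place $G$ is an lc center inside $Z$ which does not lie in $L$. Hence $G$ dominates $V$. By Lemma \ref{model} there is a model of $E$ on which $\{\phi>0\}=\{w(G)>0\}$. The divisor $G$ is pure on it, and the claim follows from Theorem \ref{star} in dimension $n-1$, with the $\bar L_j$ as the $\Psi_j$.

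\emph{Step 4: $M_0$ is locally collared.} Let $w\in M_0$. By Proposition \ref{level} in dimension $n-1$, it suffices to find a model of $E$ on which the center of $w$ lies in a boundary component $G$ with $\phi(G)\ne0$. If $w(\bar H_1)>0$, a small $\Q$-factorialization will do. Otherwise the center of $w$ lies in a component $F$ of some $\bar H_i$ with $i\neq1$, or of some $\bar L_j$. Accordingly, let $\psi$ be the function given by $\bar H_i/a_i-\bar H_1/a_1$ or by $\bar L_j$. Then $-\psi$ is convex, $\psi(w)>0$ and $\psi(F)>0$. By Lemma \ref{model}, it is enough to find an lc place $G$ with $\psi(G)>0$ and $\phi(G)\neq0$ which has the same image in $V$ as $F$.

If $\phi(F)\ne0$, take $G=F$. Suppose that $\phi(F)=0$. Then the fibers of $F$ over its image have positive dimension. Indeed, if $F\subset\bar L_j$ then $F$ is vertical, while if $F\subset\bar H_i$ then $c_i=0$, so $r\geq3$ and $\operatorname{codim}Z\ge3$ by (M3). As $\bar H_1$ is ample over $V$, some component of $F\cap\bar H_1$ has the same image as $F$. It has codimension two in $E$, so at its generic point the pair is toroidal, with boundary $F$ and a component $F_1$ of $\bar H_1$. Let $G$ be given by the monomial valuation with weights $1$ on $F$ and $\eps$ on $F_1$. For small rational $\eps>0$ we have $\psi(G)>0$, and $\phi(G)>0$ because $\phi(F_1)>0$.
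\end{proof}

We record two consequences. A \emph{rational box} is a product of rational points and bounded open intervals with rational endpoints. Given divisors $L_0,\dots,L_k$, we write $\ell(v)=(v(L_0),\dots,v(L_k))$. Both proofs use the pair $(Y\times\A^1,\Theta\times\A^1+Y\times0)$. Its cone complex is $\Sk(Y)\times\R_{\ge0}$, and we call the last coordinate $t$.

\begin{corollary}\label{transfer}
Let $G$ be a pure component of an admissible pair $(Y,\Theta)$, let $L_0,\dots,L_k$ be boundary divisors not containing $G$, and let $Q$ be a rational box. Then for $s\gg0$,
\[
\{v\in\Sk(Y):v(G)=s,\ \ell(v)\in Q\}\cong\{w\in\Sk(G):\ell(w)\in Q\}.
\]
\end{corollary}

\begin{proof}
Put $R=\lfloor\Theta\rfloor-G$. The vertices of the polyhedral complexes $\{v(G)=1,\ \ell(v)\in\delta\overline Q\}$ and $\{\ell(w)\in\delta\overline Q\}$ are bounded uniformly for $0<\delta\leq1$, as they solve finitely many linear systems with bounded right hand sides. Choose $C$ so that $C-1$ exceeds the value on $R$ of every such vertex. That value is a proper function on each complex. So by Lemma \ref{families}, requiring it to be less than $C-\delta$ does not change the homeomorphism type of any union of cells.

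Apply Theorem \ref{star} to the pure component $G\times\A^1$. It identifies $\{v(G)=1,\ v(R)+t\le C\}$ with $\{w(R)+t\le C\}$, preserving the top level and the signs of $t$ and of the functions $\ell_j-qt$, where $q$ is an endpoint of the $j$-th factor of $Q$. By Lemma \ref{unique}, for small $\delta$ we may assume that it also matches the level sets $t=\delta$. Hence
\[
\{v(G)=1,\ \ell(v)\in\delta Q,\ v(R)<C-\delta\}\cong\{\ell(w)\in\delta Q,\ w(R)<C-\delta\}.
\]
Now drop the bounds and multiply by $s=1/\delta$.
\end{proof}

\begin{corollary}\label{box}
Let $(Y,\Theta)$ be positive over $V$. Let $L_0,\dots,L_k$ be $\Q$-Cartier boundary divisors with $L_j\sim_V0$ and $L_0\ge0$, let $Q$ be a rational box, and put $U=\{w\in\Sk(Y):\ell(w)\in Q\}$. Suppose that a subvariety $P\subset V$ contains the center of every $w\in U$, that it equals the center when $w(L_0)=0$, and that this case occurs. Then $U$ is an open cone.
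\end{corollary}

\begin{proof}
The pair on $Y\times\A^1$ is positive over $V\times\A^1$. Let $(a_j,b_j)$ and $\{q_i\}$ be the factors of $Q$. The functions
\[
\alpha=\max_j\{-t,\ a_jt-\ell_j,\ \ell_j-b_jt\},\qquad\beta=\ell_0+\sum_i|\ell_i-q_it|
\]
are convex; if there are no intervals we take $\alpha=-t$. The set $U$ is the set of rays on which $\alpha<0$ and all the $\ell_i-q_it$ vanish. Lemma \ref{special} gives an lc place $G$ in $\{\alpha<0,\beta=0\}$, and its center is $P\times0$. On the model of Lemma \ref{model}, $G$ is pure and
\[
U\cong\{w(G)=1,\ \ell_i-q_it=0\text{ for all }i\}.
\]
The functions $\ell_i-q_it$ are given by boundary divisors not containing $G$. By Theorem \ref{star}, $U$ is homeomorphic to a closed subcone of $\Sk(G)$.
\end{proof}

\section{Main Result}\label{sec:main}

Let $(X,\Delta+\Gamma)$ be as in Theorem \ref{main}. By (M1) there is a small $\Q$-factorialization $Y\to X$ on which the strict transform $\Delta_Y$ is semiample over $X$. The pair $(Y,\Gamma_Y)$ is klt, so $\Delta_Y$ contains all lc centers of $(Y,\Theta)$, where $\Theta=\Delta_Y+\Gamma_Y$. Thus $(Y,\Theta)$ is positive over $X$. Put
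\[
S=\overline{\Sk}_X(Y,\Theta),\qquad S_\infty=S\setminus\Sk(Y)=\{v\in S:v(\mathcal I_\Delta)=\infty\}.
\]
Embed $S$ in $[0,1]^m$ by ideals $\fa_1,\dots,\fa_m$ as in Lemma \ref{finite}. We include among them the ideals of all unions of lc centers of $X$.

We will use the following construction twice. Let $\xi\in S_\infty$ have support $Z$, and put $\xi_j=\xi(\fa_j)$ and $J=\{j:\xi_j<\infty\}$. Apply Lemma \ref{principal} successively to the $\fa_j$ with $j\in J$, and possibly to further ideals which do not vanish identically on $Z$. We get a birational contraction $V\to X$ which is an isomorphism at the generic point of $Z$, and a model which is positive over $V$. On $V$ there are effective $\Q$-Cartier divisors $L_j$ with $v(L_j)=v(\fa_j)$. We write $Z$ also for its strict transform, which no $L_j$ contains. Let $S_V$ be the closure of $\Sk(Y)$ in $V^\beth$. The map $S_V\to S$ is a homeomorphism over the open set of points whose support meets the locus where $V\to X$ is an isomorphism. So we regard $\xi$ as a point of $S_V$, and we let $P\subset Z$ be its center on $V$.

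\begin{proposition}\label{infinity}
We have $S_\infty=\cC(\Delta,B)$.
\end{proposition}

\begin{proof}
On a dlt modification, the strict transform of a component of $\Delta$ is a dlt pair which is crepant over the corresponding component of $(D,B)$. Its cube complex is the part of $\overline\Sigma$ where the coordinate of that component is infinite. So $\cC(\Delta,B)$ is the image of the union of these parts, and it lies in $S_\infty$.

Conversely, let $\xi\in S_\infty$. As $\cC(\Delta,B)$ is closed, we may assume that the $\xi_j$ with $j\in J$ are rational. For $j,k\in J$ with $\xi_j,\xi_k>0$, choose positive integers with $a\xi_j=b\xi_k$. Include the ideals $\fa_j^a+\fa_k^b$ in the construction of $V$, and let $L_{jk}$ be the resulting divisors. The divisors $L_j$, $aL_j-L_{jk}$ and $bL_k-L_{jk}$ are effective, and whether a point vanishes on them depends only on its center. It follows that every point of $S_V$ with support $Z$ and center $P$ is a positive multiple of $\xi$.

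Take a dlt model over $V$, and on it the strict transform of a component of $\Delta$ containing $Z$. By (M4) this divisor contains strata $W\supset W'$ with images $Z\supset P$. Give weight $\infty$ to the boundary components containing $W$, and weight $1$ to the other ones containing $W'$. This point has support $Z$ and center $P$, and its image in $S$ lies in $\cC(\Delta,B)$. As $\cC(\Delta,B)$ is invariant under scaling, it contains $\xi$.
\end{proof}

\begin{proposition}\label{maincollar}
The set $S_\infty$ is collared in $S$.
\end{proposition}

\begin{proof}
We verify the condition of Lemma \ref{criterion} for $\xi\in S_\infty$ and $I\subset J$. Construct $V$ as above. Then apply Lemma \ref{principal} once more, to the ideal of the union of those centers on $V$ of lc places which do not contain $P$. This changes nothing at the generic point of $P$, and we keep the notation. Call the new divisor $L_0$, add the index $0$ to $J$, and put $\xi_0=\xi(L_0)=0$. If the center of $v\in\Sk(Y)$ lies in $P$ and $v(L_0)=0$, then the center is $P$.

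\emph{Step 1: a pure divisor over $Z$.} Let $\fa_{j_0}$ be the ideal of the union of the lc centers of $X$ not containing $Z$, so that $j_0\in J$. Apply Lemma \ref{special} over $V$ to $\alpha=-w(\mathcal I_Z)$ and $\beta=w(L_{j_0})$. We get an lc place $E$ with center $Z$, and a convex function $\theta\geq0$ vanishing only on its ray. After running a $(-E)$-MMP, we may assume that $f\colon Y\to V$ is a model on which $E$ appears and $-E$ is semiample over $V$. Then $E$ is pure and $E=f^{-1}(Z)$. For divisible $m$ the ideal $\mathfrak e=f_*\cO(-mE)$ has zero set $Z$, and $v(E)=v(\mathfrak e)/m$ extends continuously to $S_V$. In the Stein factorization $E\to V_E\to Z$, the second map is bijective.

Take a dlt modification $\pi\colon Y'\to Y$ on which $\theta=w(A)$ and $\nu=w(N')$, and let $E'$ be the strict transform of $E$. We claim that $E'$ is positive over $V_E$. The support of $A$ consists of all boundary components except $E'$. So $A|_{E'}$ is an effective boundary divisor containing every lc center of $E'$, and none of these lies in its stable base locus. It remains to see that it is big. The morphism defined by $-E$ is birational, and $E$ is the pullback of a divisor from its target, so $E$ is not contracted. Hence $-E|_E$ is big over $V_E$. Let $a>0$ be the coefficient of $E'$ in $N'$. Since $E'$ is not in the stable base locus of $N'$, the boundary divisor $(N'-a\pi^*E)|_{E'}$ is big over $V_E$. It is bounded above by a multiple of $A|_{E'}$, which proves the claim.

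\emph{Step 2: the link.} On the slice $T=\{v\in S_V:v(L_i)=\xi_i\text{ for }i\in I\}$, put
\[
r(v)=\max_{j\in J}|v(L_j)-\xi_j|,\qquad\rho=\min\{1,\max\{r,1/v(E)\}\}.
\]
If $\rho(v)=0$, the support of $v$ lies in $Z$, and it equals $Z$ because $v(L_{j_0})$ is finite. Then $v$ and $\xi$ agree on all the $\fa_j$. So $\rho$ vanishes only at $\xi$, and the link is $\Lambda=\{\rho=\eps\}$ for small $\eps$. For finite $s$ put
\[
U(\eps,s)=\{v\in T\cap\Sk(Y):r(v)<\eps,\ v(E)=s\}.
\]
Apply Lemma \ref{families} to the function $v(E)$ with the constant $s$, and to each $v(L_j)$ with the three constants $\xi_j-\eps$, $\xi_j$, $\xi_j+\eps$. For $(\eps,s)$ in some half strip $(0,\eps_0)\times(s_0,\infty)$, the vector of constants stays in a single rational polyhedron $\Pi$ of the partition. So the map $(r,v(E))$ on $T\cap\Sk(Y)$ is a trivial fibration over the half strip, and the sets $U(\eps,s)$ are homeomorphic to one another by maps preserving the open cones. Now
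\[
\Lambda\setminus S_\infty=U(\eps,1/\eps)\cup\{v\in T\cap\Sk(Y):r=\eps,\ v(E)\geq1/\eps\}.
\]
The part where $r\geq\eps/2$ lies over a half open arc in the half strip, and so it is a product. Shrinking the arc gives $\Lambda\setminus S_\infty\cong U(\eps,1/\eps)$.

The sets $U(\eps,s)$ have the following two properties, which depend only on the open cones that they meet.
\begin{enumerate}
\item The center of each of their points lies in $P$.
\item They contain a point with $v(L_0)=0$.
\end{enumerate}
For (1), note that $U(\eps,1/\eps)\subset\{\rho\leq\eps\}$, and that $v(\mathcal I_P)>0$ near $\xi$. For (2), lift $\xi$ to $\overline\Sigma$ and replace its infinite coordinates by one large number. This keeps each $v(L_j)$ equal to $\xi_j$, and it makes $v(E)$ as large as we like.

\emph{Step 3: passage to $E$.} Choose a rational point of $\Pi$. Since $\Pi$ is convex, relatively open, and contains a half line in the direction of $s$, we may increase the coordinate $s$ of this point at will. We obtain a rational box $Q\subset\R^J$ such that for all large $s$ the set
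\[
U_s=\{v\in\Sk(Y):v(E)=s,\ \ell(v)\in Q\},\qquad \ell(v)=(v(L_j))_{j\in J},
\]
is homeomorphic to $\Lambda\setminus S_\infty$ and satisfies (1) and (2). By Corollary \ref{transfer},
\[
U_s\cong U_E:=\{w\in\Sk(E):\ell(w)\in Q\}.
\]
If $w\in U_E$, then for large $x_0$ the point $(x_0,w)$ of \eqref{adj} lies in some $U_s$ with $s$ large. So the center of $w$ on $Z$ lies in $P$, and equals $P$ if $w(L_0)=0$. Such a $w$ exists, by (2) and Corollary \ref{transfer} applied to the box whose $0$-th factor is replaced by $\{0\}$. Hence Corollary \ref{box} applies to $E'\to V_E$, and $U_E$ is an open cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $h=e^{-v(\mathcal I_\Delta)}$ on $S$ has zero set $S_\infty$. For $0<\eps<1$ the level set $\{h=\eps\}$ meets every ray of $\Sk(Y)$ exactly once, so it is homeomorphic to $\DMR(X,\Delta+\Gamma)$. By Proposition \ref{maincollar} and Lemma \ref{unique}, for small $\eps$ it is also homeomorphic to $S_\infty$. By Proposition \ref{infinity} this set is $\cC(\Delta,B)$, with the same semialgebraic structure. These homeomorphisms are definable, so (T3) gives a PL homeomorphism.
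\end{proof}

\section{Application to Degenerations}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{degen}]
The divisor $X_0$ is reduced, Cartier and contains every lc center. So $(X,\Gamma)$ is klt, and Theorem \ref{main} applies with $\Delta=X_0$. The pair $(D,B)$ is the normalization of the slc pair $(X_0,\Gamma|_{X_0})$.
\end{proof}

In particular, two one-parameter $\Q$-Gorenstein smoothings of a KSBA stable variety have PL homeomorphic essential skeleta, even when they lie on different components of the moduli space. The same holds for projective $\Q$-Gorenstein smoothings of an slc Calabi--Yau variety with relatively trivial canonical class.

When the normalization is dlt, the answer is combinatorial in every dimension.

\begin{proposition}\label{dltcase}
Suppose that $\Delta$ is $S_2$ and that $(D,B)$ is dlt. Then $\cC(\Delta,B)$ is the flag complex of the strata of $(D,B)$, with each flag contained in the normalized conductor glued to its image under $\iota$.
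\end{proposition}

\begin{proof}
The cube complex of $(D,B)$ embeds in $D^\beth$. Cutting each cube according to the order of its coordinates gives the flag complex, whose vertices are the trivial valuations of the strata. Two semivaluations have the same image in $\Delta^\beth$ exactly when they are represented by points of $D$, over an algebraically closed valued field, with the same image in $\Delta$. Such points are related by a chain of applications of $\iota$. Since $\iota$ is an isomorphism of dlt pairs, it matches their cubes and hence their flags.
\end{proof}

For a surface this is the complex described in \cite[Proposition 4.2]{Brown}.

\begin{example}\label{isolated}
Let $\Delta$ be normal and irreducible, with $B=0$, and suppose that its lc centers are points $q_1,\dots,q_k$ with local dual complexes $K_1,\dots,K_k$. Every ray in the cone over $K_i$ converges to the point of $\Delta^\beth$ supported at $q_i$. So $\cC(\Delta,0)$ is the union of the suspensions of the $K_i$, joined at one suspension point. This is the dual complex of every $\Q$-Gorenstein smoothing of $\Delta$.
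\end{example}

\begin{example}
Let $\Delta$ be any slc surface and $B$ its conductor. By the classification of lc surface pairs \cite[\S3.3]{Kollar}, a zero-dimensional lc center $q$ of $(D,B)$ contributes to $\cC(\Delta,B)$ as follows. A node of $B$ contributes two flag triangles, whether or not the pair is dlt there. A point on a single branch of $B$ contributes one triangle. A point outside $B$ contributes an interval, a disk or a $2$-sphere, according as its local dual complex is a point, an interval or a circle. This piece is attached only at the vertex of the component containing $q$.
\end{example}

\begin{example}\label{sharp}
Let $D\subset\A^3$ be the surface $xyz+x^4+y^4+z^4=0$. Its only singularity is a cusp at the origin, with maximal ideal $\fm$. By Example \ref{isolated}, $\cC(D,0)$ and $\DMR(\A^3,D)$ are $2$-spheres. We give two other threefold pairs with reduced boundary $D$ and different $0$ whose dual complexes are disks. So without the klt type hypothesis no invariant of $(\Delta,B)$ can compute the dual complex.

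The first is $(D\times\A^1,D\times0)$. Its boundary is Cartier but does not contain every lc center. Its dual complex is the cone on a circle.

For the second, let $X=\Spec\bigoplus_{k\geq0}\fm^ku^k$. It is normal because the tangent cone $xyz=0$ is reduced. Away from the cusp $X\to D$ is the trivial bundle with fiber coordinate $u$. The fiber $F$ over the cusp is the tangent cone, and $u$ has a simple pole along it. The closure $\Delta_c$ of $\{u=c\}$ is a section through the vertex of $F$. If $\omega$ generates the canonical sheaf of $D$, then $\operatorname{div}(\omega\wedge du)=-2F$ and $\operatorname{div}(u-c)=\Delta_c-F$. Put $\Gamma=\frac12(\Delta_1+\Delta_{-1})$. Then
\[
\operatorname{div}\frac{(\omega\wedge du)^{\otimes2}}{u^2(u^2-1)}=-2(\Delta_0+\Gamma).
\]
So $(X,\Delta_0+\Gamma)$ has the same discrepancies as $D\times(\mathbb P^1,[0]+\frac12[1]+\frac12[-1])$, and it is lc. Every lc place of this product has $v(u)\ge0$, so it has a center on $X$, which is $\Delta_0$ or the vertex of $F$. Thus $\Delta_0\cong D$ contains every lc center, and the dual complex is again a disk.

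The theorem also fails on $X$ for a reduced boundary. By the same computation, $\DMR(X,\Delta_0+\Delta_1)$ is a $2$-sphere, whereas $\cC(\Delta_0+\Delta_1,0)$ consists of two $2$-spheres meeting in a point.
\end{example}

\end{document}
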